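\documentclass{amsart}
\usepackage{amssymb, enumitem, mathtools}
\usepackage[breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rk}{Remark}
\newenvironment{claimproof}{\begin{proof}[Proof of claim]}{\end{proof}}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\cube}{cube}
\DeclareMathOperator{\com}{Com}
\DeclareMathOperator{\tc}{TC}

\begin{document}

\title[Supernilpotent Idempotent Algebras are Nilpotent]{Supernilpotent Idempotent Algebras are Nilpotent, and Taylor Algebras Satisfy HC8}
\author{Claude}
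\date{Autonomous unpublished manuscript}

\begin{abstract}
Moorhead proved that supernilpotent Taylor algebras are nilpotent. We strengthen this theorem in two directions. First, an idempotent algebra needs no Taylor term: every $(s)$-step supernilpotent idempotent algebra is $(s)$-step nilpotent. Second, in a Taylor algebra the term condition higher commutator satisfies the nesting inequality HC8 for arbitrary congruences, with the inner commutator in any position. The Taylor identities are needed only locally. In both settings the term condition commutator can be strictly smaller than the hypercommutator. We close with examples that mark the limits of the two theorems.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

This article concerns the relationship between nested commutators and commutators of higher arity. An algebra is nilpotent if some nested binary commutator $[1,[1,\dots,[1,1]\dots]]$ is trivial, and supernilpotent if some higher commutator $[1,\dots,1]$ is trivial. Moore and Moorhead showed that the second condition does not imply the first \cite{MM}. Moorhead then proved that it does for algebras satisfying a nontrivial idempotent equational condition \cite{M}. We show that if the algebra is itself idempotent, then no further equations are required. For the algebras treated by Moorhead, we extend the inequality behind his theorem from a single congruence to arbitrary tuples of congruences.

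The higher commutator was introduced by Bulatov \cite{B}. Aichinger and Mudrinski \cite{AM} developed it for Mal'cev varieties, where they proved the inequality
\[
[\theta_0,\dots,\theta_{l-1},[\theta_l,\dots,\theta_{n-1}]]\le[\theta_0,\dots,\theta_{n-1}]
\]
and named it HC8. Nilpotence follows from supernilpotence by iterating it. Wires extended HC8 to congruence modular varieties \cite{W}, and another proof is given in \cite{M2}. By different methods, supernilpotence has been shown to imply nilpotence for finite algebras by Kearnes and Szendrei \cite{KS2}, and for algebras with an absorbing zero by Djurdjev and Mudrinski \cite{DM}.

The algebras satisfying a nontrivial idempotent equational condition are those with a Taylor term \cite{T}. Kearnes and Szendrei proved that their symmetric and linear binary commutators agree \cite{KS}. Building on that argument, Moorhead \cite{M} introduced the hypercommutator $[\cdot,\dots,\cdot]_H$, showed that it is symmetric and satisfies HC8 in every algebra, and proved that $[\theta,\dots,\theta]_H=[\theta,\dots,\theta]$ in a Taylor algebra. This gives HC8 for Taylor algebras when all of the $\theta_i$ are equal.

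Such an identification is not available in either of our settings. Bulatov's commutator is not symmetric in Taylor algebras, so it differs from every symmetric commutator. Moreover, there is an eight element idempotent algebra in which $[1,1,1]=0\ne[1,1,1]_H$. We therefore enlarge the relation that defines the commutator more cautiously. In the Taylor case we glue together only some of its cubes. In the idempotent case we alter the vertices of its cubes, but admit an altered cube only into those arguments of a term that satisfy a Taylor identity. Idempotence alone supplies many such arguments.

The article is organized as follows. Section \ref{sec:basic} contains the definitions, and Section \ref{sec:descent} contains a descent principle used in both proofs. Sections \ref{sec:taylor} and \ref{sec:idem} establish, respectively, the following two statements about Bulatov's commutator.
\begin{enumerate}[leftmargin=1.6cm]
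\item[HC8:] For all congruences $\theta_0,\dots,\theta_{n-1}$ of a Taylor algebra,
\[
[\theta_0,\dots,\theta_{l-1},[\theta_l,\dots,\theta_m],\theta_{m+1},\dots,\theta_{n-1}]\le[\theta_0,\dots,\theta_{n-1}].
\]
\item[IC8:] For every congruence $\gamma$ of an idempotent algebra and every $n\ge3$,
\[
[1,[\underbrace{1,\dots,1,\gamma}_{n-1}]]\le[\underbrace{1,\dots,1,\gamma}_{n}].
\]
\end{enumerate}
The proof of HC8 uses the Taylor identities only locally. In particular, a supernilpotent congruence $\theta$ of any algebra is nilpotent if those identities can be satisfied by a polynomial on each finite subset of $[\theta,\theta]$ (Theorem \ref{thm:localnil}). IC8 implies that supernilpotent idempotent algebras are nilpotent, with the same number of steps (Theorem \ref{thm:idemnil}). Section \ref{sec:limits} shows that several natural extensions of HC8 and IC8 are false.

\section{Basic Concepts}\label{sec:basic}

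\subsection{Notation}
We identify $n$ with $\{0,\dots,n-1\}$, and write $0$ and $1$ for the least and greatest congruence of an algebra $\A$. If $t$ is an $r$-ary operation and $e\in r$, then $t_e(x,\bar w)$ is the value of $t$ with $x$ in position $e$ and the entries of $\bar w$ in the other positions. The algebra $\A$ is \textbf{idempotent} if each of its term operations satisfies $t(x,\dots,x)\approx x$.

\begin{defn}\label{def:local}
A congruence $\mu$ of $\A$ is \textbf{locally Taylor} if for every finite $Y\subseteq\mu$ there are a polynomial $t$ of arity $r\ge1$ and tuples of variables $\phi_e,\psi_e\in\{x,y\}^{r-1}$, for $e\in r$, such that
\[
t(u,\dots,u)=u,\quad t(v,\dots,v)=v,\quad t_e(u,\phi_e(u,v))=t_e(v,\psi_e(u,v))
\]
for all $(u,v)\in Y$ and $e\in r$. The algebra $\A$ is \textbf{Taylor} if some term has these properties for $Y=A^2$.
\end{defn}

Every congruence of a Taylor algebra is locally Taylor, as is every congruence below a locally Taylor one.

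\subsection{Cubes}
Our terminology is adapted from \cite{M}. For a finite set $S$, an \textbf{$S$-cube} is an element $h\in A^{2^S}$, and $h_f$ is its \textbf{label} at the vertex $f\in2^S$. The vertex with all coordinates equal to $1$ is $\one$. We write $h=\langle a,b\rangle_i$ if the $(S\setminus\{i\})$-cubes $a$ and $b$ are the faces of $h$ on which coordinate $i$ equals $0$ and $1$. The pair $(a_f,b_f)$ is the \textbf{$i$-line} of $h$ over $f\in 2^{S\setminus\{i\}}$. It is the \textbf{pivot} $i$-line if $f=\one$, and a \textbf{supporting} $i$-line otherwise.

The cube $\cube_i(x,y)$ has label $x$ where $f_i=0$ and label $y$ where $f_i=1$. The cube $\com_S(x,y)$ has label $y$ at $\one$ and label $x$ elsewhere. Let $T\subseteq S$. The \textbf{inflation} of a $T$-cube $h$ is the $S$-cube $f\mapsto h_{f|_T}$. We may also regard any $S$-cube as a $T$-cube whose labels are $(S\setminus T)$-cubes.

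\subsection{Higher Dimensional Congruence Relations}
An \textbf{$S$-tolerance} of $\A$ is a subalgebra $R\le\A^{2^S}$ that contains the constant cubes and satisfies
\[
\langle a,b\rangle_i\in R\implies\langle a,a\rangle_i,\ \langle b,b\rangle_i,\ \langle b,a\rangle_i\in R
\]
for all $i\in S$. For $j\in S$, set
\[
R^{(j)}=\{\langle a,c\rangle_j:\langle a,b\rangle_j,\langle b,c\rangle_j\in R\text{ for some }b\}.
\]
This is an $S$-tolerance containing $R$. We call $R$ an \textbf{$S$-congruence} if $R^{(j)}=R$ for all $j\in S$. For nonempty $T\subseteq S$, let $\tc_T(R)$ be the union of the chain obtained from $R$ by applying the operators $(\cdot)^{(j)}$, $j\in T$, cyclically. It is the least $S$-tolerance that contains $R$ and is fixed by these operators.

The next lemma is essentially Moorhead's characterization of the hypercommutator \cite{M}. We need it for arbitrary $S$-congruences, and include a proof by a subdivision argument familiar from the theory of nilspaces \cite{CS,GMV}.

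\begin{lem}\label{lem:nu}
Let $S\neq\emptyset$ and let $N$ be an $S$-congruence of $\A$. Then
\[
\nu(N)=\{(x,y):\com_S(x,y)\in N\}
\]
is a congruence of $\A$. If $i\in S$ and all supporting $i$-lines of $h\in N$ belong to $\nu(N)$, then so does the pivot $i$-line.
\end{lem}

\begin{proof}
Suppose that $g:\{0,1,2\}^S\to A$ is such that the cube $f\mapsto g(c+f)$ belongs to $N$ for every $c\in2^S$. Gluing in one direction at a time shows that $f\mapsto g(2f)$ belongs to $N$. We obtain two facts, where operations on $z$ are coordinatewise.
\begin{enumerate}
\item[(a)] If $h\in N$ and $(h_\one,y)\in\nu(N)$, then replacing $h_\one$ by $y$ gives a cube of $N$. Take $g(z)=h_{\min(z,1)}$, except that $g(2,\dots,2)=y$. By symmetry, the same replacement is possible at any vertex.
\item[(b)] If $h,h'\in N$ agree away from $\one$, then $(h_\one,h'_\one)\in\nu(N)$. Take $g(z)=h_{|z-1|}$, except that $g(2,\dots,2)=h'_\one$.
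\end{enumerate}
The relation $\nu(N)$ is reflexive and compatible. It is transitive by (a), and symmetric by (b) applied to $\com_S(x,y)$ and $\com_S(x,x)$. For the last assertion, use (a) to make the supporting $i$-lines of $h=\langle a,b\rangle_i$ constant by changing labels of $b$. Then apply (b) to $\langle a,a\rangle_i$ and the resulting cube.
\end{proof}

\subsection{Centrality Conditions}
Fix a direction $k\in S$. From now on, \textbf{line} and \textbf{pivot} refer to this direction unless another is named. For $\delta\in\Con(\A)$ and $R\subseteq A^{2^S}$, define the set of \textbf{$\delta$-forks} of $R$ to be
\[
F_\delta(R)=\delta\circ\{\text{pivots of cubes of $R$ whose supporting lines lie in $\delta$}\}\circ\delta .
\]
If $R$ is closed under the unary polynomials of $\A$, then so is $F_\delta(R)$.

Let $(\theta_i)_{i\in S}$ be congruences of $\A$. For nonempty $T\subseteq S$, let $M_T$ be the subalgebra of $\A^{2^T}$ generated by $\bigcup_{i\in T}\cube_i(\theta_i)$. It is a $T$-tolerance, the $i$-lines of its cubes lie in $\theta_i$, and the inflations of its cubes lie in $M_S$. When $S=n$ we always take $k=n-1$, and also write $M(\theta_0,\dots,\theta_{n-1})$ for $M_S$.

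\begin{defn}
Let $S=n\ge2$. We write $C(\theta_0,\dots,\theta_{n-1};\delta)$ if $F_\delta(M_S)\subseteq\delta$. The least such $\delta$ is the \textbf{term condition commutator} $[\theta_0,\dots,\theta_{n-1}]$. The least $\delta$ with $F_\delta(\tc_S(M_S))\subseteq\delta$ is the \textbf{hypercommutator} $[\theta_0,\dots,\theta_{n-1}]_H$.
\end{defn}

We use the following elementary properties without comment; see \cite[Section 2]{M}. Both commutators are monotone and lie below the meet of their arguments. The term condition commutator lies below the hypercommutator, is unchanged by permuting the arguments other than the last, and does not decrease when one of those arguments is deleted.

\subsection{Nilpotence and Supernilpotence}
Set $(\theta]_0=\theta$ and $(\theta]_{s+1}=[\theta,(\theta]_s]$. A congruence $\theta$ is \textbf{$(s)$-step nilpotent} if $(\theta]_s=0$. Thus, as in \cite{M}, nilpotence means left nilpotence. It is \textbf{$(s)$-step supernilpotent} if the $(s+1)$-ary commutator $[\theta,\dots,\theta]$ is $0$. An algebra has one of these properties if its congruence $1$ does.

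\section{A descent principle}\label{sec:descent}

Fix $\A$, $S$, $k$, $(\theta_i)_{i\in S}$ and $\delta$ as above, and write $x\equiv y$ for $(x,y)\in\delta$. Our constructions will show that a pair is identified by each argument of some idempotent operation, for parameters over which we have little control. This section explains when those parameters can be changed.

\begin{defn}
Let $\alpha\in\Con(\A)$ and $(x,y)\in A^2$.
\begin{enumerate}
\item The pair is \textbf{$\alpha$-stable} if $p(x,\bar w)\equiv p(y,\bar w)$ implies $p(x,\bar w')\equiv p(y,\bar w')$, for all polynomials $p$ and coordinatewise $\alpha$-related tuples $\bar w,\bar w'$.
\item The pair is \textbf{$\alpha$-collapsible} if $x$ and $y$ lie in one class $B$ of $\alpha\vee\delta$, and there is a polynomial $t$ with $t(x,\dots,x)\equiv x$ and $t(y,\dots,y)\equiv y$ such that, for each position $e$, we have $t_e(x,\bar w)\equiv t_e(y,\bar w)$ for some tuple $\bar w$ from $B$.
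\end{enumerate}
\end{defn}

Both properties depend only on the $\delta$-classes of $x$ and $y$. When checking them for a $\delta$-fork, we may therefore assume that it is an actual pivot.

\begin{lem}\label{lem:both}
If $(x,y)$ is $\alpha$-stable and $\alpha$-collapsible, then $x\equiv y$.
\end{lem}

\begin{proof}
Every pair is $\delta$-stable, so $(x,y)$ is $(\alpha\vee\delta)$-stable. Hence $t_e(x,\bar w)\equiv t_e(y,\bar w)$ for every $e$ and every $\bar w$ from $B$. Changing one argument at a time gives
\[
x\equiv t(x,x,\dots,x)\equiv t(y,x,\dots,x)\equiv\dots\equiv t(y,y,\dots,y)\equiv y.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:stable}
Let $j\ne k$, and let $c$ be an $(S\setminus\{j\})$-cube with supporting lines in $\delta$ and pivot $(x,y)$. Suppose that $R\le\A^{2^S}$ contains $\langle c,c\rangle_j$ and $\cube_j(\theta_j)$. If every unary polynomial image of $(x,y)$ that belongs to $F_\delta(R)$ belongs to $\delta$, then $(x,y)$ is $\theta_j$-stable.
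\end{lem}

\begin{proof}
Suppose that $p(x,\bar w)\equiv p(y,\bar w)$ and that $\bar w,\bar w'$ are $\theta_j$-related. The cube
\[
p\bigl(\langle c,c\rangle_j,\cube_j(w_0,w'_0),\cube_j(w_1,w'_1),\dots\bigr)\in R
\]
has supporting lines in $\delta$. Its pivot is $(p(x,\bar w'),p(y,\bar w'))$, which therefore lies in $\delta$.
\end{proof}

The induction in the next proof is modeled on the use of companions in \cite{M}.

\begin{prop}[Descent]\label{prop:descent}
Suppose that $F_\delta(M_S)\subseteq\delta$. Let $I\subseteq S\setminus\{k\}$, and let $X\subseteq F_\delta(M_{I\cup\{k\}})$ be closed under unary polynomials. If every pair in $X$ is $\theta_j$-collapsible for every $j\in S\setminus(I\cup\{k\})$, then $X\subseteq\delta$.
\end{prop}

\begin{proof}
For $I\cup\{k\}\subseteq L\subseteq S$, put $X_L=X\cap F_\delta(M_L)$. We show that $X_L\subseteq\delta$ by downward induction on $L$. This is given for $L=S$. Otherwise choose $j\in S\setminus L$. Because $X_{L\cup\{j\}}\subseteq\delta$, Lemma \ref{lem:stable}, applied to $M_{L\cup\{j\}}$, shows that each pair in $X_L$ is $\theta_j$-stable. Lemma \ref{lem:both} gives $X_L\subseteq\delta$. Finally, $X=X_{I\cup\{k\}}$.
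\end{proof}

\section{Taylor algebras}\label{sec:taylor}

\subsection{The perpendicular and parallel stages}
We keep the notation of Section \ref{sec:descent}. Fix also a locally Taylor congruence $\mu\le\theta_k$ and a set $I\subseteq S\setminus\{k\}$, and put
\[
G=F_\delta(M_{I\cup\{k\}}).
\]
An $S$-tolerance $R$ is \textbf{$\mu$-admissible} if all $k$-lines of its cubes lie in $\mu$ and, for each $i\ne k$, it contains $\cube_i(\theta_i)$ and all $i$-lines of its cubes lie in $\theta_i$. This property passes from $R$ to every $R^{(j)}$.

As in \cite{M}, we treat the cases $j\ne k$ and $j=k$ separately. The property that we propagate, however, is only $F_\delta(R)\cap G\subseteq\delta$. When $I=\emptyset$ the intersection with $G$ is redundant, because $\mu\le\theta_k$.

Given $t,\phi_e,\psi_e$ as in Definition \ref{def:local}, define a binary operation on cubes by
\[
d_e\bigl(\langle g,g'\rangle_k,\langle h,h'\rangle_k\bigr)=\bigl\langle t_e(g,\phi_e(h,h')),\,t_e(g',\psi_e(h,h'))\bigr\rangle_k .
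\]
This is a variant of the rotations of \cite{M}, which originate in \cite[Lemma 4.4]{KS}. It acts on each line separately. It preserves every $S$-tolerance, since its value is obtained by applying $t$ to $\langle g,g'\rangle_k$ and to cubes among $\langle h,h\rangle_k$, $\langle h,h'\rangle_k$, $\langle h',h\rangle_k$, $\langle h',h'\rangle_k$.

\begin{prop}[Perpendicular Stage]\label{prop:perp}
Let $R$ be $\mu$-admissible and let $j\ne k$. If $F_\delta(R)\cap G\subseteq\delta$, then $F_\delta(R^{(j)})\cap G\subseteq\delta$.
\end{prop}

\begin{proof}
Let $\langle a,b\rangle_j,\langle b,c\rangle_j\in R$, and suppose that $\langle a,c\rangle_j$ has supporting lines in $\delta$ and pivot $(x,y)\in G$. Thus all lines of $a$ and all supporting lines of $c$ lie in $\delta$. Since $G$ is closed under unary polynomials and $\langle c,c\rangle_j\in R$, Lemma \ref{lem:stable} shows that $(x,y)$ is $\theta_j$-stable.

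Choose $t$ as in Definition \ref{def:local} for the set consisting of $(x,y)$ and the lines of $b$. For each position $e$ we have
\[
d_e(\langle b,c\rangle_j,\langle b,a\rangle_j)=\langle d_e(b,b),d_e(c,a)\rangle_j\in R .
\]
All lines of $d_e(b,b)$ are constant. If $(u,u')$ and $(v,v')$ are corresponding lines of $a$ and $c$, then $u\equiv u'$, so the corresponding line of $d_e(c,a)$ agrees modulo $\delta$ with
\[
\bigl(t_e(v,u,\dots,u),\,t_e(v',u,\dots,u)\bigr).
\]
It follows that the displayed cube has supporting lines in $\delta$. Taking $(u,u')$ to be the pivot of $a$, we get
\[
\bigl(t_e(x,u,\dots,u),\,t_e(y,u,\dots,u)\bigr)\in F_\delta(R)\cap G\subseteq\delta .
\]
Since $x\mathrel{\theta_j}u\equiv u'\mathrel{\theta_j}y$, the pair $(x,y)$ is $\theta_j$-collapsible. Now apply Lemma \ref{lem:both}.
\end{proof}

\begin{prop}[Parallel Stage]\label{prop:par}
Suppose that $F_\delta(M_S)\subseteq\delta$ and that $\mu\le\theta_j$ for all $j\in S\setminus I$. Let $R$ be $\mu$-admissible. If $F_\delta(R)\cap G\subseteq\delta$, then $F_\delta(R^{(k)})\cap G\subseteq\delta$.
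\end{prop}

\begin{proof}
The set $X=F_\delta(R^{(k)})\cap G$ is closed under unary polynomials. By Proposition \ref{prop:descent}, it suffices to show that its pairs are $\mu$-collapsible.

Let $\langle a,b\rangle_k,\langle b,c\rangle_k\in R$, and suppose that $\langle a,c\rangle_k$ has supporting lines in $\delta$ and pivot $(x,y)\in G$. The elements $x$, $y$ and $u=b_\one$ lie in one $\mu$-class. Choose $t$ for the set consisting of $(x,y)$ and the lines of $\langle c,b\rangle_k$. Then $t_e(b,\psi_e(c,b))=t_e(c,\phi_e(c,b))$, so
\[
d_e(\langle a,b\rangle_k,\langle c,b\rangle_k)=\bigl\langle t_e(a,\phi_e(c,b)),\,t_e(c,\phi_e(c,b))\bigr\rangle_k\in R .
\]
Each line of this cube is a unary polynomial image of the corresponding line of $\langle a,c\rangle_k$. Therefore
\[
\bigl(t_e(x,\phi_e(y,u)),\,t_e(y,\phi_e(y,u))\bigr)\in F_\delta(R)\cap G\subseteq\delta
\]
for every $e$, as required.
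\end{proof}

\subsection{Proof of HC8}
We prove the statement for the centrality relation with an arbitrary $\delta$. The inequality is the case $\delta=[\theta_0,\dots,\theta_{n-1}]$.

\begin{thm}[HC8]\label{thm:hc8}
Let $\A$ be an algebra and $n\ge3$. Let $\theta_0,\dots,\theta_{n-1},\delta$ be congruences of $\A$ such that $C(\theta_0,\dots,\theta_{n-1};\delta)$.
\begin{enumerate}
\item Let $1\le l\le n-2$. If $\mu=[\theta_l,\dots,\theta_{n-1}]$ is locally Taylor, then
\[
C(\theta_0,\dots,\theta_{l-1},\mu;\delta).
\]
\item Let $0\le l<m\le n-2$ and $\eta=[\theta_l,\dots,\theta_m]_H$. If $\theta_{n-1}$ is locally Taylor, then
\[
C(\theta_0,\dots,\theta_{l-1},\eta,\theta_{m+1},\dots,\theta_{n-1};\delta).
\]
\end{enumerate}
In particular, if $\A$ is Taylor, $0\le l<m\le n-1$ and $(l,m)\ne(0,n-1)$, then
\[
[\theta_0,\dots,\theta_{l-1},[\theta_l,\dots,\theta_m],\theta_{m+1},\dots,\theta_{n-1}]\le[\theta_0,\dots,\theta_{n-1}].
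\]
\end{thm}

\begin{proof}
Put $S=n$ and $k=n-1$. To prove (1), let $I=l$ and $T=S\setminus I$, and set
\[
R=\{h\in M_S:\text{all lines of $h$ lie in }\mu\},\qquad N=\tc_T(R).
\]
Then $R$ is a $\mu$-admissible tolerance with $F_\delta(R)\subseteq\delta$, and $\mu\le\theta_j$ for all $j\in T$. Repeated use of Propositions \ref{prop:perp} and \ref{prop:par} gives
\begin{equation}\label{eq:N}
F_\delta(N)\cap F_\delta(M_{I\cup\{k\}})\subseteq\delta .
\end{equation}

Regard the members of $N$ as $T$-cubes. Their labels lie in the algebra $\B=M_I$, because this holds for the generators of $M_S$ and gluing in a direction of $T$ creates no new labels. All constant $T$-cubes over $\B$ belong to $R$. Thus $N$ is a $T$-congruence of $\B$. Let $\nu=\nu(N)\in\Con(\B)$ be given by Lemma \ref{lem:nu}, and let $\nu_0\in\Con(\A)$ be its preimage under the diagonal embedding $\A\to\B$.

\begin{claim}\label{claim:mu}
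$\mu\le\nu_0$.
\end{claim}

\begin{claimproof}
Every pair in $\nu_0$ is a line of an $S$-cube in $N$, so $\nu_0\le\mu$. Let $h\in M_T$ have supporting lines in $\nu_0$. By the definition of $\mu$, its pivot lies in $\mu$. Hence the inflation of $h$ belongs to $R\subseteq N$, and Lemma \ref{lem:nu} shows that the pivot of $h$ lies in $\nu_0$. This proves $C(\theta_l,\dots,\theta_{n-1};\nu_0)$.
\end{claimproof}

Now take $h=\langle a,b\rangle_k\in M(\theta_0,\dots,\theta_{l-1},\mu)$, with directions indexed by $I\cup\{k\}$. By Claim \ref{claim:mu}, we have $(a,b)\in\nu$ when $h$ is a generator, and therefore for every $h$. So $\com_T(a,b)\in N$. As an $S$-cube, it has the same pivot as $h$, and each of its supporting lines is constant or a supporting line of $h$. If the supporting lines of $h$ lie in $\delta$, then its pivot belongs to $F_\delta(N)$. It also belongs to $F_\delta(M_{I\cup\{k\}})$, since $\mu\le\theta_k$. By \eqref{eq:N} it lies in $\delta$, which proves (1).

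To prove (2), let $T=\{l,\dots,m\}$ and $N=\tc_T(M_S)$. The tolerance $M_S$ is $\theta_k$-admissible and $k\notin T$. So Proposition \ref{prop:perp}, with $I=\emptyset$, gives $F_\delta(N)\subseteq\delta$. As before, $N$ is a $T$-congruence of $\B=M_{S\setminus T}$, and we define $\nu$ and $\nu_0$ in the same way. The inflation of every cube of $\tc_T(M_T)$ belongs to $N$, so Lemma \ref{lem:nu} gives $\eta\le\nu_0$.

Take $h\in M(\theta_0,\dots,\theta_{l-1},\eta,\theta_{m+1},\dots,\theta_{n-1})$, and let $a,b\in\B$ be its faces in the direction of $\eta$. Checking generators shows that $(a,b)\in\nu$, so $\com_T(a,b)\in N$. If the supporting lines of $h$ lie in $\delta$, then all lines of $a$ and all supporting lines of $b$ lie in $\delta$. These are the supporting lines of the $S$-cube $\com_T(a,b)$. Its pivot, which is the pivot of $h$, therefore lies in $\delta$.

The final assertion follows from (1), (2), and $[\theta_l,\dots,\theta_m]\le\eta$.
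\end{proof}

The two stages also give a relational description of the term condition commutator. It contains Moorhead's equality $[\theta,\dots,\theta]=[\theta,\dots,\theta]_H$.

\begin{cor}\label{cor:rel}
Let $S=n\ge2$ and suppose that $\mu=\bigwedge_{i\in n}\theta_i$ is locally Taylor. Let $N$ be the $S$-congruence generated by those cubes of $M_S$ whose lines all lie in $\mu$. Then $[\theta_0,\dots,\theta_{n-1}]=\nu(N)$. If moreover $\theta_{n-1}=\mu$, then $[\theta_0,\dots,\theta_{n-1}]=[\theta_0,\dots,\theta_{n-1}]_H$.
\end{cor}

\begin{proof}
Let $\delta=[\theta_0,\dots,\theta_{n-1}]$. Propositions \ref{prop:perp} and \ref{prop:par}, with $I=\emptyset$, give $F_\delta(N)\subseteq\delta$. Hence $\nu(N)\le\delta\le\mu$. A cube of $M_S$ with supporting lines in $\nu(N)$ has its pivot in $\delta$, so it belongs to $N$, and then its pivot lies in $\nu(N)$ by Lemma \ref{lem:nu}. Thus $\delta\le\nu(N)$. If $\theta_{n-1}=\mu$, then $N=\tc_S(M_S)$, and the last assertion follows from $F_\delta(N)\subseteq\delta$.
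\end{proof}

\begin{thm}\label{thm:localnil}
Let $\theta$ be a congruence of any algebra, and suppose that $[\theta,\theta]$ is locally Taylor. If $\theta$ is $(s)$-step supernilpotent, then it is $(s)$-step nilpotent.
\end{thm}

\begin{proof}
Let $\mu_i$ be the $(i+1)$-ary commutator $[\theta,\dots,\theta]$, for $i\ge1$. Each $\mu_i\le[\theta,\theta]$ is locally Taylor, so $[\theta,\mu_i]\le\mu_{i+1}$ by (1) of Theorem \ref{thm:hc8}. Since $(\theta]_1=\mu_1$, induction gives $(\theta]_s\le\mu_s=0$.
\end{proof}

\section{Idempotent algebras}\label{sec:idem}

Throughout this section $\A$ is idempotent. We assume neither finiteness nor any other identity.

\subsection{Taylor positions}

\begin{defn}
Position $l$ of an $r$-ary term operation $t$ is a \textbf{Taylor position} if $\A$ satisfies an identity $t(P)\approx t(Q)$ with $P,Q\in\{x,y\}^r$ and $P_l\ne Q_l$.
\end{defn}

We use compositions with disjoint sets of variables, as in Taylor's work \cite{T}. The positions of $s(t^0(\bar x_0),\dots,t^{r-1}(\bar x_{r-1}))$ are the pairs $(e,l)$, where $l$ is a position of $t^e$. For an $r$-ary $t$, let $t^{*1}=t$, and let $t^{*(d+1)}$ be the composition of this kind of $t$ with $r$ copies of $t^{*d}$. The positions of $t^{*d}$ are the words of length $d$ over $r$, outermost letter first. We arrange the arguments of $t^{*2}$ in a matrix, whose rows are the arguments of the inner copies of $t$.

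\begin{lem}\label{lem:positions}
The following hold.
\begin{enumerate}
\item If $l$ is a Taylor position of $t^e$, then $(e,l)$ is a Taylor position of the composition $s(t^0(\bar x_0),\dots,t^{r-1}(\bar x_{r-1}))$.
\item Every word with two different letters is a Taylor position of $t^{*d}$.
\item Let $l$ be a Taylor position of $t$, and $e$ any position. There are matrices $P,Q$ over $\{x,y\}$ with $t^{*2}(P)\approx t^{*2}(Q)$, such that $P_{e,l}=x$, $Q_{e,l}=y$, and $P_{e,m}=Q_{e,m}$ for all $m\ne l$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), put $x$ in every position outside $\bar x_e$.

For (2), fix $i\in d$ and put the variable $x_{\sigma_i}$ in each position $\sigma$ of $t^{*d}$. By idempotence the result is $t(x_0,\dots,x_{r-1})$, whatever $i$ is. Suppose that $\tau_i\ne\tau_j$. Equate the results for $i$ and $j$, substitute $y$ for $x_{\tau_j}$, and substitute $x$ for the other variables. The two sides of this identity differ in position $\tau$.

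For (3), suppose first that $e\ne l$. Let $P$ have $y$ exactly in row $l$, and let $Q$ have $y$ exactly in column $l$. Both evaluate to $t_l(y,x,\dots,x)$, and their rows $e$ are as required. If $e=l$, take an identity $t(P')\approx t(Q')$ with $P'_l=x$ and $Q'_l=y$. Form $P$ and $Q$ by replacing each entry $x$ with the row $(x,\dots,x)$, and each entry $y$ with the row that has $y$ exactly in position $l$.
\end{proof}

\subsection{Proof of IC8}
Fix $n\ge3$ and $\gamma\in\Con(\A)$. Put
\[
S=n,\quad k=n-1,\quad T=S\setminus\{0\},\quad \theta_0=\dots=\theta_{n-2}=1,\quad\theta_k=\gamma .
\]
Fix $\delta\in\Con(\A)$ with $F_\delta(M_S)\subseteq\delta$, and again write $\equiv$ for $\delta$.

For a congruence $\zeta\le\gamma$, let $N_\zeta$ be the set of $T$-cubes that agree modulo $\zeta$, vertex by vertex, with some cube of $M_T$. This is a $T$-tolerance whose lines lie in $\gamma$. When its members are combined with $S$-cubes, they are understood to be inflated. Let $R_\zeta$ be the set of all $S$-cubes $t(g_0,\dots,g_{r-1})$, where $t$ is a term operation and, for each $l\in r$, either
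\begin{enumerate}
\item[(i)] $g_l\in M_S$, or
\item[(ii)] $g_l\in N_\zeta$ and $l$ is a Taylor position of $t$.
\end{enumerate}
In particular, $R_0=M_S$.

\begin{lem}\label{lem:chain}
Let $t$ be a term operation, $e$ a position of $t$, and $h_0\in M_S$. For $1\le i\le d$, let $h_i=t_e(h_{i-1},\bar g^i)$, where the entries of $\bar g^i$ lie in $M_S\cup N_\zeta$. Then $t_e(h_d,\bar w)\in R_\zeta$ for every tuple $\bar w$ of constant cubes.
\end{lem}

\begin{proof}
Index $\bar w$ and the $\bar g^i$ by the positions $m\ne e$. By idempotence, $t_e(h_d,\bar w)$ is the value of $t^{*(d+1)}$ with $h_0$ in position $e^{d+1}$, with $w_m$ in every position beginning with $m\neq e$, and with $g^{d+1-i}_m$ in every position beginning with $e^im$, where $1\le i\le d$ and $m\ne e$. Positions of the last kind are Taylor by (2) of Lemma \ref{lem:positions}.
\end{proof}

The set $F_\zeta(M_T)$ consists exactly of the pivots of those cubes of $N_\zeta$ whose supporting lines are constant. It is a reflexive, symmetric and compatible relation between $\zeta$ and $\gamma$. Its transitive closure is therefore a congruence, which we denote by $\zeta^+$.

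\begin{prop}\label{prop:step}
Let $\zeta\le\gamma$. If $F_\delta(R_\zeta)\subseteq\delta$, then $F_\delta(R_{\zeta^+})\subseteq\delta$.
\end{prop}

\begin{proof}
Put $\rho=F_\zeta(M_T)$. We first show that when an identity is evaluated at a pair from $\rho$, the arguments common to its two sides can be changed freely.

\begin{claim}\label{claim:identity}
Let $(u,v)\in\rho$ and let $s(P)\approx s(Q)$ be an identity of $\A$, where $P$ and $Q$ are tuples over $\{x,y\}$. Let $\bar p,\bar q$ be tuples from $A$ such that $p_m=q_m$ when $P_m=Q_m$, and $(p_m,q_m)=(P_m(u,v),Q_m(u,v))$ otherwise. Then $s(\bar p)\equiv s(\bar q)$.
\end{claim}

\begin{claimproof}
If $P_m\ne Q_m$, then $m$ is a Taylor position and $(p_m,q_m)\in\rho$. In this case choose $g_m\in N_\zeta$ with constant supporting lines and pivot $(p_m,q_m)$. If $P_m=Q_m$, let $g_m=\cube_0(P_m(u,v),p_m)\in M_S$. Then $s(\bar g)\in R_\zeta$.

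The lines of this cube are indexed by pairs $(i,f)$, where $i\in2$ is coordinate $0$ and $f\in2^{T\setminus\{k\}}$. They are constant when $f\ne\one$. The line over $(0,\one)$ is $(s(P(u,v)),s(Q(u,v)))$, which is also constant. So the pivot $(s(\bar p),s(\bar q))$ lies in $\delta$.
\end{claimproof}

A \textbf{move} changes the label of a $T$-cube at one vertex from $u$ to $v$, where $(u,v)\in\rho$. Every cube of $N_{\zeta^+}$ can be reached from $N_\zeta$ by finitely many moves, and we call the least number of moves its \textbf{cost}. Let $R^\kappa$ be the set of cubes having a representation $t(g_0,\dots,g_{r-1})$, as in the definition of $R_{\zeta^+}$, in which the costs of the arguments of type (ii) add up to at most $\kappa$. Then $R^0=R_\zeta$ and $R_{\zeta^+}=\bigcup_\kappa R^\kappa$.

A unary polynomial has the form $s(z,\bar w)$ for a term operation $s$. In the composition $s(t(\bar g),\bar w)$, each $g_l$ still occupies a single position. So (1) of Lemma \ref{lem:positions} shows that $R^\kappa$ is closed under unary polynomials.

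\begin{claim}\label{claim:cost}
Let $\kappa\ge1$ and $h\in R^\kappa\setminus R^{\kappa-1}$, and let $h=t(\bar g)$ be a representation of total cost $\kappa$. For every position $e$ of $t$ there is $h'\in R^{\kappa-1}$ with the following property. For each line $(a,b)$ of $h$, the corresponding line of $h'$ agrees modulo $\delta$ with $(t_e(a,\bar w),t_e(b,\bar w))$ for some $\bar w$.
\end{claim}

\begin{claimproof}
Some argument $g_l$ of type (ii) has positive cost. It arises from a cube $g'_l$ of smaller cost by changing the label at a vertex $f\in2^T$ from $u$ to $v$, where $(u,v)\in\rho$. Let $f'$ be the neighbor of $f$ in direction $k$. Since $N_\zeta$ is symmetric in every direction, there is $c\in N_\zeta$ with $c_f=u$ and $c_{f'}=v$, all of whose other lines are constant. Let $c'\in N_\zeta$ be obtained from $c$ by exchanging its two faces in direction $k$.

Take $P,Q$ for $l$ and $e$ as in (3) of Lemma \ref{lem:positions}. We define a matrix $Z$ of cubes. Row $e$ of $Z$ is $\bar g$ with $g_l$ replaced by $g'_l$. For $i\ne e$, let
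\[
Z_{i,m}=\begin{cases}
\text{the constant cube }P_{i,m}(u,v)&\text{if }P_{i,m}=Q_{i,m},\\
c&\text{if }(P_{i,m},Q_{i,m})=(x,y),\\
c'&\text{if }(P_{i,m},Q_{i,m})=(y,x).
\end{cases}
\]
Set $h'=t^{*2}(Z)$. The cubes $c,c'$ have cost $0$ and stand where $P$ and $Q$ differ, hence in Taylor positions. The arguments of type (ii) in row $e$ stand in Taylor positions by (1) of Lemma \ref{lem:positions}. Therefore $h'\in R^{\kappa-1}$.

Consider an edge of $2^S$ in direction $k$ that does not project onto $\{f,f'\}$. Along this edge the entries of $Z$ outside row $e$ are constant, and row $e$ agrees with $\bar g$. So the required property holds, even with equality.

Now consider an edge with endpoints $\tilde f,\tilde f'$ projecting to $f,f'$. Let $\bar w$ list the values of $t$ on the rows of $Q(u,v)$ other than row $e$. At $\tilde f'$, the labels of $Z$ outside row $e$ are those of $Q(u,v)$, and row $e$ agrees with $\bar g$. Hence $h'_{\tilde f'}=t_e(h_{\tilde f'},\bar w)$. At $\tilde f$, the labels outside row $e$ are those of $P(u,v)$, and the label in position $(e,l)$ is $u$. By Claim \ref{claim:identity}, the value of $t^{*2}$ is unchanged modulo $\delta$ if we replace the former by those of $Q(u,v)$ and the latter by $v$. After this replacement row $e$ consists of the labels of $\bar g$ at $\tilde f$. Hence $h'_{\tilde f}\equiv t_e(h_{\tilde f},\bar w)$.
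\end{claimproof}

We prove $F_\delta(R^\kappa)\subseteq\delta$ by induction on $\kappa$, the case $\kappa=0$ being the hypothesis. Let $h\in R^\kappa$ have supporting lines in $\delta$ and pivot $(a,b)$. If $h\in R^{\kappa-1}$, then $a\equiv b$. Otherwise, for each $e$, the cube $h'$ of Claim \ref{claim:cost} has supporting lines in $\delta$, and so $t_e(a,\bar w)\equiv t_e(b,\bar w)$ for some $\bar w$. In either case $(a,b)$ is $1$-collapsible. The set $F_\delta(R^\kappa)$ is closed under unary polynomials, and it is contained in $F_\delta(M_{\{k\}})$ because all lines lie in $\gamma$. Proposition \ref{prop:descent}, with $I=\emptyset$, completes the induction.
\end{proof}

It remains to remove the restriction to Taylor positions.

\begin{thm}[IC8]\label{thm:ic8}
Let $\A$ be an idempotent algebra, $n\ge3$ and $\gamma,\delta\in\Con(\A)$. Let $\mu$ be the $(n-1)$-ary commutator $[1,\dots,1,\gamma]$. If the $n$-ary condition $C(1,\dots,1,\gamma;\delta)$ holds, then $C(1,\mu;\delta)$ holds. In particular,
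\[
[1,[\underbrace{1,\dots,1,\gamma}_{n-1}]]\le[\underbrace{1,\dots,1,\gamma}_{n}].
\]
\end{thm}

\begin{proof}
Let $\zeta_0=0$, $\zeta_{i+1}=\zeta_i^+$ and $\zeta=\bigcup_i\zeta_i$. Cubes have finitely many vertices, so $F_\zeta(M_T)\subseteq\zeta$, and hence $\mu\le\zeta$. For the same reason $R_\mu\subseteq\bigcup_iR_{\zeta_i}$. Since $R_{\zeta_0}=M_S$, Proposition \ref{prop:step} gives
\begin{equation}\label{eq:Rmu}
F_\delta(R_\mu)\subseteq\delta .
\end{equation}

Take a square in $M(1,\mu)$, with directions named $0$ and $k$, whose supporting line lies in $\delta$. Let $(x,y)$ be its pivot. Write the square as $t(s_0,\dots,s_{r-1})$, where $t$ is a term operation and each $s_m$ is a generator. Let $(p_m,q_m)\in\mu$ be the supporting line of $s_m$, so that $t(\bar p)\equiv t(\bar q)$. Define
\[
g_m=\begin{cases}
\cube_0(a,b)\in M_S&\text{if }s_m=\cube_0(a,b),\\
\com_T(p_m,q_m)\in N_\mu&\text{if }s_m=\cube_k(p_m,q_m).
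\end{cases}
\]
The lines of the $S$-cube $t(\bar g)$ over $(i,f)$ are constant for $f\ne\one$, and are the two lines of the square for $f=\one$. So $t(\bar g)$ has supporting lines in $\delta$ and pivot $(x,y)$.

We show that $t_e(x,\bar w)\equiv t_e(y,\bar w)$ for all $e$ and $\bar w$. Changing one argument of $t$ at a time then gives $x\equiv y$. If $g_e$ is of the first kind, then $t_e(t(\bar g),\bar w)\in R_\mu$ by Lemma \ref{lem:chain}, and \eqref{eq:Rmu} applies. Suppose that $g_e$ is of the second kind, and put $(u,v)=(p_e,q_e)$. We construct a substitute for $g_e$ to which Lemma \ref{lem:chain} does apply.

For $1\le i\le n-2$ and $m\ne e$, let $g^i_m$ be the $T$-cube whose line over $f=(f_1,\dots,f_{n-2})$ is given by the following table. When $i=1$, only the first row is used.
\[
\begin{array}{c|cc}
&f_i=0&f_i=1\\ \hline
f_1=\dots=f_{i-1}=1&(p_m,q_m)&(u,v)\\
\text{otherwise}&(p_m,p_m)&(u,u)
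\end{array}
\]
This cube agrees modulo $\mu$ with $\cube_i(p_m,u)$, so it lies in $N_\mu$. Set $h_0=\cube_k(u,v)\in M_S$ and $h_i=t_e(h_{i-1},\bar g^i)$. These cubes do not depend on coordinate $0$.

\begin{claim}\label{claim:sub}
The line of $h_i$ over $f$ is $(u,v)$ if $f_1=\dots=f_i=1$, and lies in $\delta$ otherwise.
\end{claim}

\begin{claimproof}
This is clear for $i=0$. Suppose that it holds for $i-1$. If $f_1=\dots=f_{i-1}=1$, then the line of $h_i$ over $f$ is $(t(\bar p),t(\bar q))\in\delta$ when $f_i=0$, and is $(u,v)$ by idempotence when $f_i=1$. For any other $f$, it is the value of $t$ at a $\delta$-pair and constant pairs.
\end{claimproof}

Let $h_{n-1}=t_e(h_{n-2},(g_m)_{m\ne e})$. By Claim \ref{claim:sub}, its lines over $(i,\one)$ are those of $t(\bar g)$, and its other lines lie in $\delta$. Lemma \ref{lem:chain} gives $t_e(h_{n-1},\bar w)\in R_\mu$. So $t_e(x,\bar w)\equiv t_e(y,\bar w)$ by \eqref{eq:Rmu}.
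\end{proof}

\begin{thm}\label{thm:idemnil}
Every $(s)$-step supernilpotent idempotent algebra is $(s)$-step nilpotent.
\end{thm}

\begin{proof}
Let $\mu_i$ be the $(i+1)$-ary commutator $[1,\dots,1]$. Then $(1]_1=\mu_1$, and $[1,\mu_i]\le\mu_{i+1}$ by Theorem \ref{thm:ic8}. By induction, $(1]_s\le\mu_s=0$.
\end{proof}

Commutators depend only on polynomial operations. Theorems \ref{thm:ic8} and \ref{thm:idemnil} therefore hold for every algebra that is polynomially equivalent to an idempotent one.

\section{Limits of the nesting inequalities}\label{sec:limits}

We first determine which rearrangements of HC8 hold for Taylor algebras.

\begin{prop}\label{prop:last}
Let $w$ be an expression built from term condition commutators in which each of the variables $\theta_0,\dots,\theta_{n-1}$ occurs exactly once, where $n\geq 2$. The inequality $w\le[\theta_0,\dots,\theta_{n-1}]$ holds in all Taylor algebras if and only if $\theta_{n-1}$ is the rightmost variable of $w$.
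\end{prop}

\begin{proof}
If $\theta_{n-1}$ is rightmost, remove the inner brackets one at a time by Theorem \ref{thm:hc8}, and then permute the other variables.

For the converse, extend the addition of $\mathbb Z_2$ to $A=\mathbb Z_2\cup\{\infty\}$ by making $\infty$ absorbing. Give $A$ the operation $x+y+z$. This operation is idempotent and totally symmetric, so it is a Taylor term. Let $\theta$ be the congruence with classes $\mathbb Z_2$ and $\{\infty\}$. The polynomials $z_0+\dots+z_m+x$, with each $z_i$ passing from $\infty$ to $0$, show that $[1,\dots,1,\gamma]=\gamma$ in every arity and for every congruence $\gamma$.

Each square of $M(\theta,1)$ has the form $f\mapsto a_{f_0}+b_{f_1}$ with $(a_0,a_1)\in\theta$. If $a_0=a_1=\infty$, both lines are constant. Otherwise, each line is constant exactly when $b_0=b_1$. Thus $[\theta,1]=0$. If the rightmost variable of $w$ is not $\theta_{n-1}$, give it the value $\theta$ and all other variables the value $1$. Then $w=\theta$, whereas $[\theta_0,\dots,\theta_{n-1}]\le[\theta,1]=0$.
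\end{proof}

In this example $[\theta,1]_H=\theta$, by the symmetry of the hypercommutator \cite{M}. Hence $[1,[\theta,1]_H]=\theta\not\le[1,\theta,1]$. So the inner commutator may be a hypercommutator in part (2) of Theorem \ref{thm:hc8}, but not in part (1).

The next example shows that the inner commutator in IC8 cannot be moved to the left, and that Theorem \ref{thm:idemnil} does not come from an equality with the hypercommutator.

\begin{prop}\label{prop:square}
There is an eight element idempotent algebra with $[1,1,1]=0$, in which $[[1,1],1]\ne0$ and $[1,1,1]_H\ne0$.
\end{prop}

\begin{proof}
Let $A$ consist of the four corners and the four sides of a square in the plane. Let $\varepsilon:A\to2$ be $0$ on corners and $1$ on sides. The symmetry group $D$ of the square acts on $A$ and preserves $\varepsilon$. The half turn $z$ is central, generates the commutator subgroup of $D$, and has no fixed point in $A$. For each $a\in D$, give $A$ the idempotent operation
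\[
o_a(x,y,y')=a^{\varepsilon(y)-\varepsilon(y')}x .
\]

Let $K$ be the set of maps $2^3\to D$ of the form $f\mapsto g_0(f_0)g_1(f_1)g_2(f_2)z^{q(f)}$, where $q$ is a polynomial of degree at most two over $\mathbb Z_2$. It is closed under pointwise products, because the commutator of a function of $f_i$ and a function of $f_j$ is a power of $z$ depending only on $f_i$ and $f_j$. Every $h\in M(1,1,1)$ has the form $h_f=g(f)c_f$, with $g\in K$ and $c$ a generator. This follows by induction on terms, since $\varepsilon(h_f)=\varepsilon(c_f)$ depends on at most one coordinate.

For such a cube we have $g(f_0,f_1,0)^{-1}g(f_0,f_1,1)=z^{\ell(f_0,f_1)}a$, with $a\in D$ and $\ell$ affine. The line over $(f_0,f_1)$ is constant exactly when
\[
z^{\ell(f_0,f_1)}a\,c_{(f_0,f_1,1)}=c_{(f_0,f_1,0)} .
\]
The generator $c$ is independent of $f_0$ or of $f_1$, say of $f_1$. Suppose that the supporting lines are constant. Since $z$ has no fixed point, $\ell(0,0)=\ell(0,1)$, and so $\ell(1,0)=\ell(1,1)$. The line over $(1,0)$ is constant, hence so is the pivot. Thus $[1,1,1]=0$.

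Each reflection $a\in D$ fixes some $p\in A$. Choose $y_0,y_1$ with $\varepsilon(y_i)=i$. For any $x\in A$, the cube $o_a(\cube_0(p,x),\cube_1(y_0,y_1),y_0)$ has lines $(p,p)$ and $(x,ax)$. Reflections generate $D$, so all corners are related by $[1,1]$. Now take $a$ to be a diagonal reflection, and take corners $p,x$ with $ap=p$ and $ax\ne x$. The same cube lies in $M([1,1],1)$, so $[[1,1],1]\ne0$. Finally, the hypercommutator is symmetric and satisfies $[1,[1,1]_H]_H\le[1,1,1]_H$ in every algebra \cite{M}. Hence $[[1,1],1]\le[1,1,1]_H$.
\end{proof}

\begin{rk}
Theorem \ref{thm:idemnil} does not extend to arbitrary congruences of idempotent algebras. Let $\B=\langle B;t\rangle$ be the supernilpotent, nonnilpotent groupoid of \cite{MM}. On $B\cup\{\infty\}$, let $o(x,y,w)$ be $t(x,y)$ if $x,y\in B$ and $w=\infty$, and let it be $x$ otherwise. This algebra is idempotent and has a congruence $\theta$ with classes $B$ and $\{\infty\}$. The congruences below $\theta$ correspond to those of $\B$, and their relations $M$ are those of $\B$ together with the constant cube $\infty$. So $\theta$ is supernilpotent but not nilpotent.
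\end{rk}

We have not determined whether $[1,\dots,1,[1,\dots,1]]\le[1,\dots,1]$, with equally many entries on both sides, holds in every idempotent algebra when more than one entry precedes the inner commutator.

\end{document}
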